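\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{para}[thm]{}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbb A}
\newcommand{\Fq}{\mathbf F_q}
\newcommand{\Sn}{\mathrm S_n}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PConf}{PConf}

\title{Factorization statistics by counting chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

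\begin{abstract}
Hyde expressed the factorization statistics of polynomials over a finite field through the cohomology of configurations of points in $\R^3$. Petersen and Tosteson extended his formula to Weyl groups, using the \'etale cohomology of a nonseparated algebraic space. We prove their formula by a double count. The topological input is the Gysin sequence and the Lefschetz formula for a map of finite order. The formula needs a condition on the characteristic, vacuous in Hyde's case, and we show that our proof covers every characteristic in which the formula is true.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polynomials, Weyl groups, and points in $\R^3$}

\begin{para}
The degrees of the irreducible factors of a monic polynomial $f\in\Fq[t]$ of degree $n$, listed with multiplicity, are the cycle lengths of a conjugacy class in $\Sn$. A class function $\chi$ on $\Sn$ therefore has a value $\chi(f)$ at $f$. Hyde \cite{hyde} computed the sum of these values. In his formula $\PConf_n(\R^3)$ is the space of $n$-tuples of distinct points of $\R^3$, the symbol $\ch$ stands for the character of a representation, and $\langle-,-\rangle$ is the usual inner product of class functions.
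\end{para}

\begin{thm}[Hyde]\label{hyde}
Over every finite field,
\[
\sum_{f\text{ monic of degree }n}\chi(f)=\sum_{i\ge0}q^{n-i}\big\langle\chi,\ch H^{2i}(\PConf_n(\R^3),\Q)\big\rangle_{\Sn}.
\]
\end{thm}

\begin{para}
Hyde's proof compares generating functions and relies on known character formulas for $\Sn$. Petersen and Tosteson \cite{PT} found a geometric proof, and with it a generalization to Weyl groups. They apply the Grothendieck--Lefschetz trace formula to a quotient of a nonseparated scheme of Proudfoot \cite{proudfoot}. To evaluate the result they construct a fiber bundle over the complex points of that scheme, pave the scheme by affine spaces using a theorem of Delucchi and Lofano--Paolini, and compare \'etale cohomology across characteristics. Our purpose is to prove their theorem without any of these steps.
\end{para}

\begin{para}\label{setup}
Let $W\subset\mathrm{GL}(n,\Z)$ be a Weyl group, acting by reflections on $V=\R^n$. Let $M_W$ be the complement in $V\otimes\R^3$ of the subspaces $H\otimes\R^3$, where $H$ runs over the reflecting hyperplanes. Let $q$ be a power of a prime $p$, let $k$ be an algebraic closure of $\Fq$, and let $F\colon k^n\to k^n$ raise each coordinate to the $q$th power. Call $p$ \emph{admissible} for $W$ if reduction modulo $p$ does not enlarge fixed spaces:
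\[
\dim_k\,(k^n)^P=\dim_\R V^P\qquad\text{for every subgroup }P\subseteq W.
\]
Every prime is admissible for $\Sn$ acting on $\Z^n$. So is every odd prime for the signed permutation groups of types $B$ and $D$, and every prime not dividing $|W|$ in general (\S\ref{examples}).
\end{para}

\begin{thm}\label{main}
If $p$ is admissible for $W$, then for every class function $\chi\colon W\to\C$,
\begin{equation}\label{formula}
\sum_{x\in(\A^n/W)(\Fq)}\chi(x)=q^n\sum_{i\ge0}q^{-i}\big\langle\chi,\ch H^{2i}(M_W,\Q)\big\rangle_W .
\end{equation}
If $p$ is not admissible, then \eqref{formula} fails when $\chi$ is the indicator function of the identity.
\end{thm}

\begin{para}\label{defchi}
The notation $\chi(x)$ is that of \cite[\S2.6]{PT}. A point $x\in(\A^n/W)(\Fq)$ is an $F$-stable $W$-orbit in $k^n$. For $y\in x$, the solutions $w\in W$ of $wy=Fy$ form a coset of $\Stab(y)$. Fix a Weyl chamber $C_0$. The \emph{minimal representative} of the coset is its shortest element, or equivalently the element $w$ for which no reflecting hyperplane of $\Stab(y)$ separates $C_0$ from $wC_0$. One sets $\chi(x)=\chi(w)$. We check in Lemma~\ref{pairs} that this is well defined when $p$ is admissible. For the indicator function of the identity it makes sense for all $p$, since the shortest element is the identity exactly when $Fy=y$.
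\end{para}

\begin{ex}
In \cite[Theorem 1.1.12]{PT} (we refer throughout to the arXiv version), formula \eqref{formula} is asserted over all finite fields. In that generality it is false. Take $W=\{\pm1\}\subset\mathrm{GL}(1,\Z)$, so that $M_W\simeq S^2$, and let $\chi$ be the indicator function of the identity. The right side of \eqref{formula} is $(q+1)/2$. For even $q$ this is not an integer, so no way of assigning conjugacy classes to the points $x$ can make the formula hold. By the last sentence of Theorem~\ref{main}, our hypothesis removes only false cases of their statement.
\end{ex}

\begin{para}
Here is the whole argument in outline. Fix $w\in W$. One has to count the pairs $(y,C)$ in which $y$ solves $Fy=wy$ and $C$ is a $w$-stable chamber of the hyperplanes through $y$. For a given $y$, the number of such chambers is the trace of $w$ on the cohomology of the codimension three arrangement defined by those hyperplanes. This cohomology has one summand for each flat through $y$. The summand does not depend on $y$, and lies in degree $2i$ if the flat has codimension $i$. Finally, a $w$-stable flat of codimension $i$ contains $q^{n-i}$ of the points $y$. Summing over $y$ gives \eqref{formula}.
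\end{para}

\begin{para}
The ingredients are not new, and we include their short proofs. The pairs $(y,C)$ are the points of Proudfoot's scheme, and their connection with minimal representatives is due to Petersen and Tosteson. The decomposition by flats is the analogue of a lemma of Brieskorn \cite{brieskorn} on complex arrangements. In codimension three it also follows from the Goresky--MacPherson formula, made equivariant by Sundaram and Welker \cite{SW}; see also Brauner \cite{brauner}. The Gysin sequence we use, and the relation between cohomology and chambers, are in Moseley \cite{moseley}, who obtains the latter from a circle action. A remark in \cite[\S2.6]{PT} recasts it in terms of Euler characteristics. Counting points flat by flat is the finite field method \cite{athanasiadis}, used with a twisted Frobenius by Lehrer \cite{lehrer}. Lehrer and Fulman \cite{fulman} studied the corresponding statistics for semisimple orbits of Lie algebras, in very good characteristic. What we add is the observation that applying the two topological facts to the hyperplanes through each point $y$ is enough to prove \eqref{formula}, together with the exact condition on $p$.
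\end{para}

\subsection{Structure of the paper}

\begin{para}
Section~\ref{sec:count} carries out the count, granting one statement about real arrangements (Proposition~\ref{input}). The proof of \eqref{formula} ends in \S\ref{conclusion}. The rest of that section deduces Hyde's theorem and treats the inadmissible primes. Section~\ref{sec:top} proves Proposition~\ref{input}, and involves neither finite fields nor reflection groups.
\end{para}

\section{From orbits to flats}\label{sec:count}

\subsection{What is needed from topology}

\begin{para}\label{notation}
An \emph{arrangement} is a finite set $A$ of linear hyperplanes in a finite-dimensional real vector space $V$. Its \emph{flats} are the intersections of subsets of $A$, including $V$. Its \emph{chambers} are the components of $V\setminus\bigcup_{H\in A}H$, and they form the set $\Ch(A)$. For a subspace $X\subseteq V$ we put $A_X=\{H\in A:H\supseteq X\}$. We write
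\[
M(A)=(V\otimes\R^3)\setminus\bigcup_{H\in A}H\otimes\R^3 .
\]
Cohomology has rational coefficients. An automorphism of finite order has the same trace on it as its inverse, and this trace is rational.
\end{para}

\begin{prop}\label{input}
Let $w\in\mathrm{GL}(V)$ have finite order and preserve an arrangement $A$. There are numbers $a(X)$, indexed by the $w$-stable flats $X$, such that
\begin{align}
\Tr\big(w\mid H^{2i}(M(A))\big)&=\sum_{\codim X=i}a(X)&&\text{for every }i,\label{graded}\\
\#\Ch(A_Y)^w&=\sum_{X\supseteq Y}a(X)&&\text{for every $w$-stable flat }Y.\label{local}
\end{align}
\end{prop}

\subsection{Flats in characteristic $p$}

\begin{para}\label{reflection}
For the rest of this section $A$ is the reflection arrangement of $W$, so $M_W=M(A)$. We use one standard fact \cite[\S\S1.8, 1.12]{humphreys}: the pointwise stabilizer $W_X$ of a subspace $X\subseteq V$ is generated by the reflections in the hyperplanes of $A_X$, and acts simply transitively on $\Ch(A_X)$. It follows that $V^{W_X}=X$ for every flat $X$. It also follows that the fixed space $X=V^P$ of any subgroup $P$ is a flat, since $P\subseteq W_X$ forces $X=V^{W_X}$.

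Assume until the end of \S\ref{conclusion} that $p$ is admissible. For a flat $X$ put $X_k=(k^n)^{W_X}$. This subspace is defined over $\mathbf F_p$ and has dimension $\dim X$. To a point $y\in k^n$ we attach the flat $Y(y)=V^{\Stab(y)}$ and the arrangement $A_y=A_{Y(y)}$. The map $F$ is injective and commutes with $W$, so $Y(Fy)=Y(y)$; also $Y(wy)=wY(y)$. In particular, $Y(y)$ is $w$-stable whenever $Fy=wy$.
\end{para}

\begin{lem}\label{stab}
We have $\Stab(y)=W_{Y(y)}$. A flat $X$ contains $Y(y)$ if and only if $y\in X_k$.
\end{lem}

\begin{proof}
Put $Y=Y(y)$. The groups $\Stab(y)\subseteq W_Y$ have the same fixed space $Y$ in $V$. By admissibility their fixed spaces in $k^n$, one of which contains the other, have equal dimension and so coincide. Hence $W_Y$ fixes $y$, which is the first claim. Both conditions in the second claim now say that $W_X\subseteq W_Y$.
\end{proof}

\begin{lem}\label{lang}
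If the flat $X$ is $w$-stable, then $Fy=wy$ has exactly $q^{\dim X}$ solutions in $X_k$.
\end{lem}

\begin{proof}
This is a special case of Lang's theorem. The space $X_k$ is $w$-stable, and in a basis of $X_k$ defined over $\mathbf F_p$ the equation reads $y_j^q=\sum_l w_{jl}y_l$ for $1\le j\le\dim X$. This system has no solutions at infinity, and its Jacobian matrix $-(w_{jl})$ is invertible. B\'ezout's theorem gives $q^{\dim X}$ distinct solutions.
\end{proof}

\subsection{Points with a chamber}

\begin{lem}\label{pairs}
The value $\chi(x)$ of \S\ref{defchi} is independent of $y$ and $C_0$, and
\[
\sum_{x\in(\A^n/W)(\Fq)}\chi(x)=\frac1{|W|}\sum_{w\in W}\chi(w)N(w),
\qquad\text{where}\quad N(w)=\sum_{y\,:\,Fy=wy}\#\Ch(A_y)^w .
\]
\end{lem}

\begin{proof}
Fix an $F$-stable orbit $x$, and consider the pairs $(y,C)$ with $y\in x$ and $C\in\Ch(A_y)$. By Lemma~\ref{stab} and \S\ref{reflection}, the group $W$ permutes them simply transitively. If $(y,C)$ is such a pair then so is $(Fy,C)$, so there is a unique $w\in W$ with
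\[
wy=Fy\qquad\text{and}\qquad wC=C.
\]
Replacing $(y,C)$ by $(uy,uC)$ replaces $w$ by $uwu^{-1}$. When $C$ contains $C_0$, the condition $wC=C$ says that no hyperplane of $A_y$ separates $C_0$ from $wC_0$, so $w$ is the minimal representative. Thus $\chi(x)$ is well defined, and each of the $|W|$ pairs over $x$ has $\chi(w)=\chi(x)$. Now sum over all pairs over all $x$. Every solution of $Fy=wy$ lies in an $F$-stable orbit, so a given $w$ occurs $N(w)$ times.
\end{proof}

\subsection{Conclusion}\label{conclusion}

\begin{proof}[Proof of formula \eqref{formula}]
Fix $w\in W$, take the numbers $a(X)$ of Proposition~\ref{input}, and let $X$ run over the $w$-stable flats. Then
\[
N(w)=\sum_{y\,:\,Fy=wy}\ \sum_{X\,:\,y\in X_k}a(X)
=\sum_X q^{\dim X}a(X)
=\sum_{i\ge0}q^{n-i}\Tr\big(w\mid H^{2i}(M_W)\big).
\]
The first equality is \eqref{local} for $Y=Y(y)$, combined with Lemma~\ref{stab}. The second exchanges the sums and uses Lemma~\ref{lang}. The third is \eqref{graded}. Substituting into Lemma~\ref{pairs} gives \eqref{formula}.
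\end{proof}

\subsection{Classical types and polynomials}

\begin{para}\label{examples}
Over any field, the fixed space of a group of permutation matrices has one basis vector for each orbit on coordinates. So all primes are admissible for $\Sn$. For a group of signed permutations the fixed space is cut out by equations $z_i=\pm z_j$, and its dimension is the same over all fields in which $1\ne-1$. So odd primes are admissible in types $B$ and $D$. If $p\nmid|W|$, the fixed space of $P$ is the image of the idempotent $|P|^{-1}\sum_{u\in P}u$. An idempotent matrix over $\Z_{(p)}$ keeps its rank modulo $p$, so $p$ is admissible.
\end{para}

\begin{proof}[Proof of Theorem~\ref{hyde}]
For $W=\Sn$ we have $M_W=\PConf_n(\R^3)$, and an $F$-stable orbit $x$ consists of the lists $y$ of the roots of a monic polynomial $f\in\Fq[t]$. A chamber of $A_y$ orders, for each root $\alpha$, the positions at which $\alpha$ occurs in $y$. Call the $j$th of these positions $(\alpha,j)$. The permutation $w$ in the proof of Lemma~\ref{pairs} is then the inverse of $(\alpha,j)\mapsto(\alpha^q,j)$. An irreducible factor of degree $d$ and multiplicity $m$ contributes $m$ cycles of length $d$, so $\chi(x)=\chi(f)$.
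\end{proof}

\subsection{The excluded characteristics}

\begin{para}
It remains to prove the last sentence of Theorem~\ref{main}; this plays no part in the proof of \eqref{formula}. Let $p$ be arbitrary, and put $d(w)=\dim V^w$ and $d_p(w)=\dim(k^n)^w$. Fixed spaces are kernels of integer matrices, so their dimensions can only increase modulo $p$. In particular $d_p(w)\ge d(w)$.

For the indicator function of the identity, the left side of \eqref{formula} counts the $W$-orbits in $\Fq^n$. By Burnside's lemma, \eqref{formula} becomes
\[
\sum_{w\in W}q^{d_p(w)}=\sum_{i\ge0}q^{n-i}\dim H^{2i}(M_W).
\]
We have proved this for all primes $q\nmid|W|$, and for those $d_p=d$. The right side is therefore equal to $\sum_wq^{d(w)}$ as a polynomial in $q$. So if the equation holds for some power $q$ of $p$, then $d_p(w)=d(w)$ for all $w$. The next lemma finishes the proof.
\end{para}

\begin{lem}
If $d_p(w)=d(w)$ for all $w\in W$, then $p$ is admissible.
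\end{lem}

\begin{proof}
The reduction of the saturated lattice $V^w\cap\Z^n$ spans a subspace of $(k^n)^w$ of dimension $d(w)$, hence all of $(k^n)^w$. So the reflection in any hyperplane of $A$ containing $V^w$ fixes $(k^n)^w$ pointwise.

Let $P$ be a subgroup. Each $V^w$ is a flat, so $V^P$ is the intersection of the hyperplanes of $A$ that contain $V^w$ for some $w\in P$. Choose among these hyperplanes a subset with linearly independent roots and the same intersection. Let $s_1,\dots,s_r$ be the reflections in them, and put $c=s_1\cdots s_r$. Each $s_j$ fixes $(k^n)^P$ pointwise, so $(k^n)^P\subseteq(k^n)^c$.

On the other hand $V^c=V^P$, by an argument of Carter \cite{carter}. Indeed, if $cv=v$, then $s_1v-v=s_2\cdots s_rv-v$ is both a multiple of the first root and a combination of the others. It is therefore zero, and inductively every $s_j$ fixes $v$. Hence $\dim(k^n)^P\le d_p(c)=d(c)=\dim V^P$, and the reverse inequality always holds.
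\end{proof}

\section{Cohomology of codimension three arrangements}\label{sec:top}

\subsection{Decomposition by flats}

\begin{para}
Now let $A$ be any arrangement, with notation as in \S\ref{notation}. Write $\rk A$ for the codimension of $\bigcap_{H\in A}H$, and abbreviate $H^{2i}(M(A))$ to $h^i(A)$.
\end{para}

\begin{lem}\label{brieskorn}
\textup{(a)} The group $H^j(M(A))$ vanishes if $j$ is odd or $j>2\rk A$.

\textup{(b)} The inclusions $M(A)\subseteq M(A_X)$ induce an isomorphism $\bigoplus_Xh^i(A_X)\to h^i(A)$, where $X$ runs over the flats of codimension $i$.
\end{lem}

\begin{proof}
Each part is an induction on $|A|$, and is clear for $A=\varnothing$. Pick $H\in A$. Let $A'=A\setminus\{H\}$, and let $A''=\{H\cap K:K\in A'\}$, an arrangement in $H$ of rank $\rk A-1$. Then $M(A'')$ is a closed submanifold of $M(A')$ of codimension three, with trivial normal bundle and with complement $M(A)$. Its Gysin sequence is
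\[
\cdots\to H^{j}(M(A'))\to H^j(M(A))\to H^{j-2}(M(A''))\to H^{j+1}(M(A'))\to\cdots .
\]
This proves (a), and so the sequence breaks up into short exact sequences.

If a subspace $X$ of codimension $i$ is not a flat, then $\rk A_X<i$, and $h^i(A_X)=0$ by (a). In (b) we may therefore let $X$ run over \emph{all} subspaces of codimension $i$. Consider the diagram
\[
\begin{array}{ccccccccc}
0&\to&\displaystyle\bigoplus_Xh^i(A'_X)&\to&\displaystyle\bigoplus_Xh^i(A_X)&\to&\displaystyle\bigoplus_{X\subseteq H}h^{i-1}(A''_X)&\to&0\\[1ex]
&&\downarrow&&\downarrow&&\downarrow&&\\[1ex]
0&\to&h^i(A')&\to&h^i(A)&\to&h^{i-1}(A'')&\to&0.
\end{array}
\]
The top row is a direct sum of exact sequences, one for each $X$. For $X\subseteq H$ we take the Gysin sequence of $A_X$; it maps to the bottom row because the Gysin sequence is natural for the open inclusion $M(A')\subseteq M(A'_X)$. For $X\not\subseteq H$ we take the identity map $h^i(A'_X)=h^i(A_X)$; it maps to the bottom row because $h^i(A_X)\to h^i(A)$ factors through $h^i(A')$. The subspaces $X\subseteq H$ are those of codimension $i-1$ in $H$, so both outer vertical maps are isomorphisms by induction. By the five lemma, so is the middle one.
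\end{proof}

\subsection{Traces and chambers}

\begin{para}\label{lefschetz}
We use the Lefschetz formula in the following form \cite[\S2.C]{hatcher}: for a simplicial automorphism $g$ of a finite complex $K$, the number $\sum_j(-1)^j\Tr(g\mid H^j(K))$ is the Euler characteristic of the fixed set $K^g$. (After barycentric subdivision every $g$-stable simplex is fixed pointwise, and this is the Hopf trace formula.)

The formula also holds for a linear map $g$ of finite order acting on $M(A)$, because $M(A)$ deformation retracts equivariantly onto such a complex. To see this, take a $g$-stable convex polytope $B\subset V\otimes\R^3$ with $0$ in its interior. Cut $B$ by a finite $g$-stable set of hyperplanes, chosen so that each $H\otimes\R^3$ is an intersection of some of them, and subdivide barycentrically. Then $B\setminus M(A)$ is a full subcomplex. Retract $M(A)$ radially onto $B\cap M(A)$, and then linearly onto the union of the closed simplices contained in $M(A)$.
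\end{para}

\begin{lem}\label{chambers}
If $w\in\mathrm{GL}(V)$ has finite order and preserves $A$, then $\sum_i\Tr(w\mid h^i(A))=\#\Ch(A)^w$.
\end{lem}

\begin{proof}
Write $V\otimes\R^3=V\oplus(V\otimes\C)$. Choose a root of unity $\zeta$ such that $\zeta w$ fixes no nonzero vector of $V\otimes\C$, and put $g(v,z)=(wv,\zeta wz)$. This map has finite order and preserves $M(A)$. Moving $\zeta$ to $1$ along the unit circle is a homotopy from $g$ to $w$ on $M(A)$. There is no odd cohomology, so by \S\ref{lefschetz} the sum of traces is the Euler characteristic of
\[
M(A)^g=\coprod_{C\in\Ch(A)}(C\cap V^w)\times\{0\}.
\]
Each $C\cap V^w$ is convex. It is nonempty exactly when $wC=C$, since a $w$-stable chamber contains the average of the orbit of any of its points. The Euler characteristic is thus $\#\Ch(A)^w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{input}]
For a $w$-stable flat $X$ put $a(X)=\Tr(w\mid h^{\codim X}(A_X))$. The map $w$ permutes the summands in Lemma~\ref{brieskorn}(b) as it permutes the flats, so only the $w$-stable flats contribute to its trace. This is \eqref{graded}. If $Y$ is a $w$-stable flat, then the flats of $A_Y$ are the flats $X\supseteq Y$ of $A$, and $(A_Y)_X=A_X$ for these. Applying \eqref{graded} to $A_Y$ and summing over $i$ gives $\sum_i\Tr(w\mid h^i(A_Y))=\sum_{X\supseteq Y}a(X)$. By Lemma~\ref{chambers} for $A_Y$, this is \eqref{local}.
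\end{proof}

\end{document}
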